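\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\def\tr{\operatorname{tr}}
\def\ad{\operatorname{ad}}
\def\diag{\operatorname{diag}}
\def\Hom{\operatorname{Hom}}
\def\rmi{\mathrm{i}}
\def\fg{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\fp{\mathfrak{p}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}

\begin{document}
\title{All Local Symmetries and Conservation Laws of a Matrix Generalized Heisenberg Ferromagnet Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all local symmetries and conservation laws of the matrix generalized Heisenberg ferromagnet equation, for every rank of the potential and every Hermitian or pseudo-Hermitian reduction. They may be arbitrary smooth functions and may depend explicitly on $x$ and $t$. Apart from rotations and a scaling, there is exactly one symmetry of each order. These flows form the most general local hierarchy of the equation, and we give a recursion operator that generates it. The operator proposed earlier generates symmetries at all orders only in the two-component case.
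\end{abstract}

\noindent Keywords: integrable hierarchy, recursion operator, generalized symmetry, conservation law

\section{Introduction}

The Heisenberg ferromagnet equation (HF)
\[\mathbf S_t=\mathbf S\times\mathbf S_{xx},\qquad \mathbf S^2=1,\]
has a Lax pair whose first operator is $L(\lambda)=\rmi\partial_x-\lambda S$, where $S$ is a $2\times2$ matrix \cite{FT}. Larger matrices give multicomponent analogues. Golubchik and Sokolov \cite{GS} found a vector one, and Gerdjikov, Mikhailov and Valchev \cite{GMV} studied such equations on symmetric spaces of type A.III. Recursion operators and the hierarchy of Lax flows of the two-component system are given in \cite{GGMV,YV}.

Valchev and Yanovski \cite{VY} introduced the matrix equation
\begin{equation}
\rmi\mathbf u_t+\left[(\mathbf uQ_m\mathbf u^\dag Q_n)_x\mathbf u-\mathbf u(Q_m\mathbf u^\dag Q_n\mathbf u)_x\right]_x=0,\qquad
\mathbf uQ_m\mathbf u^\dag Q_n\mathbf u=\mathbf u.
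\label{main}
\end{equation}
Here $\mathbf u$ is a complex $n\times m$ matrix of rank $r$, and $Q_m$, $Q_n$ are diagonal with entries $\pm1$. The two-component system is the case $m+n=3$. They described a hierarchy for (\ref{main}) using only two elements of the centralizer of $S$, and noted that it is therefore not the most general one.

Later papers \cite{V20,V23,V26} treat reductions, deformations and generalizations of (\ref{main}). In \cite{V23} a satisfactory description of the hierarchy of one such generalization by recursion operators is left open. The two-component system is related by a gauge transformation to Newell's long wave--short wave system. For the latter, Caso-Huerta \cite{CH} constructs infinite families of local flows and densities and lists the polynomial ones of low weight. We know of no proof that the known flows and densities of (\ref{main}) are the only ones, even when $m+n=3$.

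In this paper we obtain the following, for all $m,n,Q_m,Q_n$ and $0<2r<m+n$.
\begin{itemize}
\item Every local symmetry of (\ref{main}) is a combination of rotations, a scaling and commuting Lax flows $F_N$, one for each $N\ge1$. Thus no further local flow exists, whether or not it comes from a Lax pair.
\item The local conservation laws form an explicit list. It contains one density that depends on $x$ and $t$, and an additional first order density exactly when $r<\min(m,n)$.
\item The flows $F_N$ are generated by a recursion operator that uses the whole centralizer of $S$. For $m+n\ge4$, the third or the fourth flow generated by the operator of \cite{VY} does not commute with (\ref{main}).
\end{itemize}

The flows are constructed by the formal diagonalization of Drinfeld and Sokolov \cite{DS}; see also \cite{TU} for non-regular elements. We understand recursion operators in the sense of Guthrie \cite{Gu}. The main new point is completeness. Its proof compares coefficients as in the symmetry approach \cite{MSY}, and uses resonances as in \cite{ZS,SW}. The difficulty is that the leading matrix of (\ref{main}) has multiple eigenvalues, one of which is zero. We handle the directions without dispersion by a commutator argument, similar in spirit to characteristic Lie algebras \cite{SY}.

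Section \ref{sec2} fixes the notation and linearizes the equation. Section \ref{sec3} constructs the hierarchy and states the main theorem, which is proved in Section \ref{sec4}. Section \ref{sec5} contains final remarks.

\section{Matrix HF Type Equation and Its Linearization}
\label{sec2}

Let $\fg=\mathfrak{gl}(m+n,\mathbb C)$, $H=\diag(-I_m,I_n)$ and $Q=\diag(Q_m,Q_n)$. We write $\fg=\fk\oplus\fp$, where $\fk$ commutes and $\fp$ anticommutes with $H$. Put $X^\star=QX^\dag Q$ and $\{X,Y\}=XY+YX$. Let $K$ be the group of all $g\in\fk$ with $g^\star g=I$. In terms of
\[S=\begin{pmatrix}0&\mathbf u^T\\ Q_n\mathbf u^*Q_m&0\end{pmatrix}\in\fp,\qquad S^\star=S,\qquad S^3=S,\]
equation (\ref{main}) reads \cite{V20}
\begin{equation}
S_t=D_xU,\qquad U:=\rmi[S^2,S_x],
\label{eqS}
\end{equation}
where $D_x$ and $D_t$ denote total derivatives. Its Lax pair is $L=\rmi\partial_x-\lambda S$, $A=\rmi\partial_t-\lambda U-\lambda^2S^2$. We assume $0<2r<m+n$, since otherwise the flow is trivial.

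By Witt's theorem the admissible matrices $S$ form finitely many $K$-orbits. We let $S$ range over a connected open subset $\cO$ of one orbit, and $(x,t)$ over a rectangle. Equation (\ref{eqS}) also makes sense on the whole complex adjoint orbit of $S$. The algebraic formulas below that involve neither $H$ nor $\star$ hold there too.

Let $V_+,V_0,V_-$ be the eigenspaces of $S$, with eigenvalues $s_\pm=\pm1$ and $s_0=0$. Then $\dim V_\pm=r$ and $HV_j=V_{-j}$. On $V_0$ the matrix $H$ has eigenvalues $-1$ and $1$, with multiplicities $m-r$ and $n-r$. A matrix $X$ has blocks $X_{jk}:V_k\to V_j$. We split it as $X=X^{\rm d}+X^{\rm a}$ into its block diagonal and off-diagonal parts. The operators $\ad_S$ and $\cE:=\ad_{S^2}$ multiply $X_{jk}$ by
\[s_{jk}=s_j-s_k\qquad\text{and}\qquad\epsilon_{jk}=s_j^2-s_k^2\]
respectively. So $\ad_S$ is invertible on $\fg^{\rm a}=E_1\oplus E_0\oplus E_{-1}$. The eigenspaces $E_1,E_0,E_{-1}$ of $\cE$ consist of the blocks $(\pm,0)$, $(\pm,\mp)$ and $(0,\pm)$ respectively. Put $\fk_\epsilon=\fk\cap E_\epsilon$. Since $Y_{-j,-k}=HY_{jk}H$ for $Y\in\fk$, we have:
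\begin{itemize}
\item[(F1)] If $j\ne k$ and $\epsilon=\epsilon_{jk}$, then $Y\mapsto Y_{jk}$ is an isomorphism from $\fk_\epsilon$ to $\Hom(V_k,V_j)$.
\item[(F2)] Consequently, a matrix in $\fg^{\rm d}$ that commutes with $\fk_1$ is scalar.
\end{itemize}

A variation of $S$ has the form $\delta S=[X,S]$ with a unique $X\in\fg^{\rm a}$. The complexified tangent space of $\cO$ corresponds to $X\in\fk^{\rm a}$. The covariant variation $\nabla_X=\delta-\ad_X$ annihilates $S$ and preserves blocks. It annihilates $H$ if $X\in\fk^{\rm a}$. Equating the mixed derivatives of $S$ for two commuting variations gives
\begin{equation}
\nabla_XY-\nabla_YX=[Y,X]^{\rm a},\qquad [\nabla_X,\nabla_Y]=\ad_{[Y,X]^{\rm d}}.
\label{struct}
\end{equation}

Define $q,T\in\fk^{\rm a}$ by $S_x=[q,S]$ and $S_t=[T,S]$. Put $\nabla=D_x-\ad_q$, $\nabla_t=D_t-\ad_T$, $q^{(k)}=\nabla^kq$ and $q'=\nabla q$. Then
\[U=-\rmi\{S,q\},\qquad [S,U]=\rmi D_xS^2,\qquad T=\rmi\cE q'-\rmi(q^2)^{\rm a}.\]

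For $\delta S=[X,S]$ we have $D_t\delta S-D_x\delta U=[\cD X,S]$, where $\cD X=\nabla_tX-\nabla_XT+[T,X]^{\rm a}$. By (\ref{struct}),
\[\nabla_Xq=\nabla X+[q,X]^{\rm a},\qquad \nabla_Xq'=\nabla\nabla_Xq+[[q,X]^{\rm d},q].\]
Hence the linearized equation is $\cD X=0$, where
\begin{equation}
\begin{split}
\cD&=\nabla_t-\cM,\qquad \cM=\rmi(\cE\nabla^2+\cB\nabla+\cC),\\
\cB X&=\cB(q)X=\cE[q,X]-\{q,X\}^{\rm a},\\
\cC X&=[q',\cE X]^{\rm a}+\cE[[q,X]^{\rm d},q]-\{q,[q,X]^{\rm a}\}^{\rm a}+[(q^2)^{\rm a},X]^{\rm a}.
\end{split}
\label{lin}
\end{equation}
The operator $\cD$ preserves $\fk^{\rm a}$ and $\fp^{\rm a}$, and $\cD q=0$. For a permutation $(j,k,l)$ of $(+,0,-)$ we have
\begin{equation}
\begin{split}
(\cB X)_{jl}&=(\epsilon_{jl}-1)q_{jk}X_{kl}-(\epsilon_{jl}+1)X_{jk}q_{kl},\\
[q',\cE X]_{jl}&=\epsilon_{kl}\,q'_{jk}X_{kl}-\epsilon_{jk}X_{jk}q'_{kl}.
\end{split}
\label{blocks}
\end{equation}
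In particular, $\cB$ maps $E_{\pm1}$ to $E_0$, and $E_0$ to $E_1\oplus E_{-1}$.

A \emph{local function} of order at most $N$ is a smooth complex-valued function of $x,t,S,S_x,\dots,\partial_x^NS$. A \emph{local symmetry} is a local solution $X\in\fk^{\rm a}$ of $\cD X=0$, or the corresponding flow $[X,S]$. It is real if $X^\star=-X$.

It is convenient to write $S=gS_0g^{-1}$ with $g\in K$ and to replace each matrix $X$ by $g^{-1}Xg$. In this frame the blocks are constant, and a local function depends on $x,t,g,q,\dots,q^{(N-1)}$. We give $q^{(k)}$ the \emph{weight} $k+1$. The symbols $\partial_x,\partial_t$ applied to a local function denote explicit derivatives. Looking at the highest $q^{(k)}$ gives:
\begin{itemize}
\item[(F3)] If $\nabla f$ contains no $q^{(k)}$ with $k\ge1$, then $f$ depends on $x,t,S$ only, and $\nabla f$ is affine in $q$. If $\nabla f=0$, then also $\partial_xf=0$ and $\nabla_Yf=0$ for all $Y\in\fk^{\rm a}$. We then call $f$ \emph{parallel}.
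\end{itemize}

\section{Integrable Hierarchy and Recursion Operators}
\label{sec3}

We start with the recursion operator.

\begin{prop}\label{rec}
Let $\cD X=0$, and let $W$ satisfy $W^{\rm a}=X$ and $(D_xW)^{\rm d}=0$. Define $X'\in\fg^{\rm a}$ by $[S,X']=\rmi D_xW$. Then
\[\Delta=\rmi(D_tW)^{\rm d}+[X',U]^{\rm d}\]
satisfies $\nabla\Delta=0$. If $\Delta=0$, then $\cD X'=0$.
\end{prop}

\begin{proof}
Let $\delta S=[W,S]$ and $\delta'S=[X',S]=-\rmi D_xW$. Apply $\delta-\ad_W$ to $[S,U]=\rmi D_xS^2$. This gives
\[[S,\delta U-[W,U]]=\rmi[D_xW,S^2]=[S,[X',S^2]].\]
Both $\delta U-[W,U]$ and $[X',S^2]$ lie in $\fg^{\rm a}$, so they are equal. The equation $D_t[W,S]=D_x\delta U$ now becomes
\[[S,D_tW]=-D_x[X',S^2]-[D_xW,U].\]
Applying $\delta'$ to $[S,U]=\rmi D_xS^2$ gives
\[[S,\delta'U]=\rmi D_x[X',S^2]+\rmi[D_xW,U].\]
Thus $\delta'U+\rmi D_tW$ commutes with $S$, and so equals its diagonal part $\Delta$. Therefore $[\cD X',S]=-D_x\Delta$. The diagonal part of this equation is $\nabla\Delta=0$, and the last claim follows too.
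\end{proof}

Eliminating $W^{\rm d}$, we get $X'=\Lambda X$ with
\begin{equation}
\Lambda X=\rmi\ad_S^{-1}\Big(\nabla X+[q,X]^{\rm a}-\big[q,\nabla^{-1}[q,X]^{\rm d}\big]\Big).
\label{Lambda}
\end{equation}
Here $\nabla$ is inverted on the whole centralizer $\fg^{\rm d}$. The condition $\Delta=0$ need only be imposed at one value of $x$, where it fixes the time dependence of the integration constant. Since $\Lambda$ interchanges $\fk^{\rm a}$ and $\fp^{\rm a}$, the recursion operator for symmetries is $\Lambda^2$.

The flows can be found without integration. Define $\Gamma=I+\sum_{k\ge1}\Gamma_k\lambda^{-k}$ and $h=\sum_{k\ge1}h_k\lambda^{-k}$, with $\Gamma_k\in\fg^{\rm a}$, by
\[\Gamma_1=\rmi\ad_S^{-1}q,\qquad h_k=\rmi(q\Gamma_k)^{\rm d},\qquad
[S,\Gamma_{k+1}]=\rmi\nabla\Gamma_k+\rmi(q\Gamma_k)^{\rm a}-\sum_{j=1}^{k-1}\Gamma_jh_{k-j}.\]
These relations say that $L\Gamma=\Gamma L_0$, where $L_0=\rmi D_x-\rmi q+h-\lambda S$. As $S$ commutes with $L_0$, the series
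\[\Gamma S^\nu\Gamma^{-1}=\sum_{k\ge0}R^{(\nu)}_k\lambda^{-k},\qquad \nu=1,2,\]
commute with $L$. That is,
\begin{equation}
\rmi D_xR^{(\nu)}_k=[S,R^{(\nu)}_{k+1}].
\label{RR}
\end{equation}
Each $R_k^{(\nu)}$ is a polynomial of weight $k$. By (F3), this property, (\ref{RR}) and $R_0^{(\nu)}=S^\nu$ determine the sequence. Hence $R_k^{(\nu)}$ is fixed by $\star$, and it lies in $\fk$ or $\fp$ according as $k+\nu$ is even or odd. Put
\begin{equation}
X_N^{(\nu)}:=(R_N^{(\nu)})^{\rm a}=-\rmi^N\ad_S^{-N}[S^\nu,q^{(N-1)}]+\text{nonlinear terms},\qquad N\ge1.
\label{XN}
\end{equation}
In particular, $R_1^{(1)}=-\rmi q$, $R_1^{(2)}=U$ and $X_2^{(2)}=-\rmi T$.

Apply Proposition \ref{rec} successively to $W=R_k^{(\nu)}$, $k\ge0$. Each time $\Delta$ is parallel and has positive weight, so it vanishes. Thus $\cD X_N^{(\nu)}=0$ and $X_{N+1}^{(\nu)}=\Lambda X_N^{(\nu)}$. The symmetries among these solutions give the real flows
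\begin{equation}
S_{t_N}=F_N:=[\rmi X_N^{(\nu)},S]=D_xR^{(\nu)}_{N-1},\qquad \nu\equiv N\pmod 2.
\label{hier}
\end{equation}
Their second Lax operators are $\rmi\partial_{t_N}-\sum_{k<N}\lambda^{N-k}R_k^{(\nu)}$.

\begin{ex}\rm
We have $F_1=S_x$, and $F_2$ is the right-hand side of (\ref{eqS}). Expanding $\Gamma S^\nu\Gamma^{-1}$ gives
\begin{equation}
(R_2^{(\nu)})_{jj}=\sum_{k\ne j}\frac{s_j^\nu-s_k^\nu}{s_{jk}^2}\,q_{jk}q_{kj}.
\label{R2}
\end{equation}
Hence $F_3=D_x\big(\ad_S^{-1}q'-\frac12[q,\ad_S^{-1}q]^{\rm d}\big)$.
\end{ex}

The equation $\cD X=0$ has further local solutions. Invariance under conjugation gives $C^{\rm a}$ for every constant $C\in\fg$. Invariance under scaling gives
\[X_{\rm s}=xX_1^{(1)}+2tX_2^{(2)}.\]
Proposition \ref{rec} with $W=xR_1^{(1)}+2tR_2^{(2)}$ and with $W=H(I-S^2)$ gives, respectively,
\[X_{\rm g}=xX_2^{(1)}+2tX_3^{(2)}+\ad_S^{-1}q,\qquad
\hat X=\ad_S^{-1}[H(I-S^2),q]=-(HS_x)^{\rm a}.\]
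In both cases $\Delta$ has weight $2$, if $x$ and $t$ are given the weights $-1$ and $-2$. So it vanishes by (F3). If $r=\min(m,n)$, then $H$ is scalar on $V_0$ and $\hat X$ is a multiple of $X_1^{(2)}$.

\begin{thm}\label{thm}
Every local solution $X\in\fg^{\rm a}$ of $\cD X=0$ is a finite linear combination, with constant coefficients, of
\[C^{\rm a}\ \ (C\in\mathfrak{sl}(m+n,\mathbb C)),\qquad X_N^{(1)},\ X_N^{(2)}\ \ (N\ge1),\qquad X_{\rm s},\qquad X_{\rm g},\qquad \hat X.\]
\end{thm}

The proof is in Section \ref{sec4}. Omit $\hat X$ when $r=\min(m,n)$. Then (\ref{XN}) shows that the solutions of positive order in the list have independent linear parts. This gives a useful test:
\begin{equation}
\text{a local solution without terms of degree $0$ or $1$ in the $q^{(k)}$ is zero.}
\label{test}
\end{equation}

The solutions in $\fp^{\rm a}$ describe conservation laws. Call $X$ the gradient of a density $\rho$ if $\delta\rho=\tr(X\delta S)$ modulo total derivatives. Vary $L_0=\Gamma^{-1}L\Gamma$ to get
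\[\delta L_0=-\lambda\Gamma^{-1}\delta S\,\Gamma+[L_0,\Gamma^{-1}\delta\Gamma].\]
Multiplying by $S^\nu$ and taking the trace shows that $\tr(S^\nu h_k)$ has gradient $-X^{(\nu)}_{k+1}$. Put
\[\rho_k=\tr(S^\nu h_k),\qquad k\ge1,\quad \nu\equiv k\pmod2.\]
For instance, $\rho_1=\frac12\tr q^2$. On a contractible $\cO$ we also put $\rho_0=\vartheta(S_x)$. Here $\vartheta$ is a primitive of the closed two-form $([X,S],[Y,S])\mapsto\tr(S^2[X,Y])$, which is the pull-back of the Kirillov--Kostant form under $S\mapsto S^2$.

\begin{cor}\label{cor}
(a) The real local symmetries of (\ref{main}) are spanned by the rotations $[C,S]$ with $C$ in the Lie algebra of $K$, the scaling $xS_x+2tS_t$, and the flows $F_N$, $N\ge1$. The flows $F_N$ commute with each other.

(b) Let $\cO$ be contractible. Modulo total derivatives, the local conserved densities of (\ref{main}) are spanned by
\[\tr(CS)\ \ (C\in\fp),\qquad \rho_k\ \ (k\ge0),\qquad x\rho_1+2t\rho_2,\qquad \hat\rho=\tr(Q_m\mathbf u^\dag Q_n\mathbf u_x).\]
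The density $\hat\rho$ is independent of the others exactly when $r<\min(m,n)$.
\end{cor}

\begin{proof}
(a) Take the $\fk^{\rm a}$-valued part of the list in Theorem \ref{thm}. The commutator of $F_N$ and $F_M$ is a symmetry of weight $N+M$. Its linear part vanishes by (\ref{XN}), because $\ad_S$ and $\cE$ commute. So it is zero by (\ref{test}).

(b) We use two standard facts, valid on a contractible domain \cite[Chs.~4, 5]{Ol}. A density is a total derivative if and only if its gradient vanishes. It is conserved if and only if its gradient solves the adjoint of the linearized equation.

On the complex adjoint orbit, $T$ is the gradient of $-\rmi\tr(S^2h_1)$. So (\ref{eqS}) is Hamiltonian there, and preserves the symplectic form $\int\tr(S[X,Y])\,dx$. Hence $\cD$ is formally skew-adjoint for the pairing $\tr(S[X,Y])=\tr(X[Y,S])$. This pairing puts $\fp^{\rm a}$ in duality with $\fk^{\rm a}$. The adjoint equation on $\cO$ is therefore $\cD X=0$ with $X\in\fp^{\rm a}$.

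The gradients of $\tr(CS)$, $\rho_0$, $\rho_k$ and $\hat\rho=\frac12\tr(HSS_x)$ are $C^{\rm a}$, $-\rmi X_1^{(2)}$, $-X_{k+1}^{(\nu)}$ and $\hat X$ respectively. Since $\nabla_Y\rho_1=\tr(q\nabla Y)$, the gradient of $x\rho_1+2t\rho_2$ is $-X_{\rm g}$. These gradients exhaust the $\fp^{\rm a}$-valued part of the list.
\end{proof}

We now compare (\ref{Lambda}) with the operator of \cite{VY}. With $S_1=S^2-\frac{2r}{m+n}I$, that operator is
\[\Lambda_0X=\rmi\ad_S^{-1}\Big((D_xX)^{\rm a}-\sum_{F=S,S_1}\frac{D_xF}{\tr F^2}\,D_x^{-1}\tr\big[F(D_xX)^{\rm d}\big]\Big).\]
It is extended by $\Lambda_0F=\rmi\ad_S^{-1}D_xF$ for $F=S,S_1$. The hierarchy of \cite{VY} is spanned by $\Lambda_0^{2k-1}S$ and $\Lambda_0^{2k}S_1$. We take the integration constants to be zero.

\begin{prop}
If $m+n=3$, this hierarchy coincides with (\ref{hier}). If $\min(m,n)\ge2$, then $\Lambda_0^3S$ is not a symmetry of (\ref{main}). If $\min(m,n)=1$ and $m+n\ge4$, then $\Lambda_0^4S_1$ is not a symmetry of (\ref{main}).
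\end{prop}

\begin{proof}
Let $\tilde R_N^{(\nu)}$ consist of the traceless parts of the three diagonal blocks of $R_N^{(\nu)}$. By (\ref{RR}),
\[X^{(\nu)}_{N+1}-\Lambda_0X^{(\nu)}_N=\rmi\ad_S^{-1}[q,\tilde R_N^{(\nu)}].\]
The right-hand side vanishes for $N=1$. It vanishes for all $N$ if $m+n=3$.

Let $\min(m,n)\ge2$. By (\ref{test}) it suffices to show that the cubic polynomial $[q,\tilde R_2^{(1)}]$ is nonzero. We use (\ref{R2}). If $r\ge2$, take $q\in\fk_0$ and put $\beta=q_{+-}H$. The block $(+,-)$ is $-\beta(\beta^2-r^{-1}\tr\beta^2)H$, which is nonzero for a projector $\beta$ of rank one. If $r=1$, the block $(+,0)$ is
\[(q_{+0}Hq_{0+})q_{+0}H-(q_{+0}q_{0+})q_{+0}.\]
It is nonzero because $H$ is not scalar on $V_0$.

Let $\min(m,n)=1$ and $d=\dim V_0\ge2$. The matrix $Z=X_3^{(2)}-\Lambda_0^3S_1$ has the block
\[Z_{+0}=-2\rmi(1-1/d)(q_{+0}q_{0+})q_{+0}\ne0.\]
Also $\tilde R_3^{(2)}=0$, since $r=1$ and elements of $\fp$ have no $(0,0)$ block. Hence $X_4^{(2)}-\Lambda_0^4S_1=\Lambda_0Z$. The integrands in $\Lambda_0Z$ are multiples of $\tr([q,R_1^{(\nu)}]^{\rm d}\tilde R_2^{(2)})$, and $[q,R_1^{(\nu)}]^{\rm d}=0$ by (\ref{RR}). So $\Lambda_0Z$ is local, with lowest part $\rmi\ad_S^{-1}\nabla Z\ne0$ of degree three. By (\ref{test}) it is not a solution.
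\end{proof}

\section{Completeness of the Hierarchy}
\label{sec4}

We first prove two auxiliary lemmas. The first one controls the directions $E_0$, which have no dispersion.

\begin{lem}\label{first}
Let a vector-valued local function $f$ satisfy $\nabla_tf=\kappa f$, where the entries of the matrix $\kappa$ are quadratic forms in $q$ with constant coefficients in the frame $g$. Then $f$ does not depend on any $q^{(k)}$.
\end{lem}

\begin{proof}
By (F1), we may use $\phi_j=q^{(j)}_{+0}$, $\psi_j=q^{(j)}_{0-}$ and $\beta_j=q^{(j)}_{+-}$ as coordinates. Write $O(p)$ for polynomials whose terms have degree at least $p$. From $\cD q=0$, (\ref{struct}) and (\ref{blocks}) we get
\begin{equation}
\begin{split}
&\nabla_t\phi_j=\rmi\phi_{j+2}+O(2),\qquad \nabla_t\psi_j=-\rmi\psi_{j+2}+O(2),\\
&\nabla_t\beta_j=-2\rmi\nabla^{j+1}(\phi_0\psi_0)+O(3).
\end{split}
\label{coord}
\end{equation}
Suppose that $f$ is independent of $q^{(j)}$ for $j>k$, where $k\ge0$. We show that it is independent of $q^{(k)}$.

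Consider polynomial vector fields in the variables $q^{(j)}$. A field that lowers weight by $j+1$ annihilates $q,\dots,q^{(j-1)}$ and sends $q^{(j)}$ to a constant, which we call its leading term. For $j=k$, such a field acts on $f$ as the derivative along its leading term.

Fix $A\in\Hom(V_0,V_+)$ and $B\in\Hom(V_-,V_0)$. For $j>k$, let $\xi_j$ be the derivative in $\phi_j$ along $A$, and $\zeta_j$ the derivative in $\psi_j$ along $B$. For $0\le j\le k$ put
\[\xi_j=-\rmi[\xi_{j+2},\nabla_t-\kappa],\qquad \zeta_j=\rmi[\zeta_{j+2},\nabla_t-\kappa].\]
A field that lowers weight by at least $3$ annihilates $T$ and $\kappa$. So, by downward induction, $\xi_j$ and $\zeta_j$ are polynomial vector fields in the $q$'s alone. They annihilate $f$ and lower weight by $j+1$. By (\ref{coord}) their leading terms are $A$ and $B$. Taking $j=k$ shows that $f$ is independent of $\phi_k$ and $\psi_k$.

If $k=0$, differentiate $\nabla_tf=\kappa f$ in $\phi_1$ along $A$ and in $\psi_0$ along $B$. By (\ref{coord}), the derivative of $f$ in $\beta_0$ along $AB$ vanishes. The products $AB$ span $\Hom(V_-,V_+)$, so this case is done.

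Let $k\ge1$. The polynomial $(y+z)^{k+1}-2^ky^k(y+z)$ is divisible by $y^2-z^2$. Represent $\phi_j\psi_l$ by $y^jz^l$ in (\ref{coord}). We obtain constants $\gamma_j$ such that $\tilde\beta=\beta_k+\sum_{j=0}^{k-1}\gamma_j\phi_j\psi_{k-1-j}$ satisfies
\[\nabla_t\tilde\beta=-2^{k+1}\rmi(\phi_{k+1}\psi_0+\phi_k\psi_1)+O(3).\]
It follows that $\xi_{k-1}\tilde\beta=-2^{k+1}A\psi_0$. The quadratic part above contains no $\psi_j$ with $j\ge2$. So downward induction gives $\zeta_j\tilde\beta=O(2)$ for all $j\ge0$. Then $\xi_{k-1}\zeta_0\tilde\beta$ has weight zero and no constant term, and hence vanishes. Therefore
\[[\zeta_0,\xi_{k-1}]\tilde\beta=-2^{k+1}AB.\]
This commutator annihilates $f$ and lowers weight by $k+1$. The $\beta_k$-component of its leading term is $-2^{k+1}AB$. So $f$ is independent of $\beta_k$ as well.
\end{proof}

\begin{lem}\label{deriv}
For $j\ne k$, let $b_{jk}$ be a linear operator on $\Hom(V_k,V_j)$. Suppose that
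\begin{equation}
b_{jl}(AB)=b_{jk}(A)B+A\,b_{kl}(B)
\label{leib}
\end{equation}
for every permutation $(j,k,l)$ and all $A\in\Hom(V_k,V_j)$, $B\in\Hom(V_l,V_k)$. Then $b_{jk}(A)=[G,A]$ for a unique traceless $G\in\fg^{\rm d}$.
\end{lem}

\begin{proof}
Choose $e\in V_k$ and $e^*\in V_k^*$ with $e^*e=1$. Put $A=ve^*$ and $B=e\alpha$ in (\ref{leib}). This shows that $b_{jl}(Z)=G'_{jl}Z-ZG''_{jl}$ for some operators $G'_{jl}$ on $V_j$ and $G''_{jl}$ on $V_l$. Now (\ref{leib}) reads
\[(G'_{jl}-G'_{jk})AB+A(G''_{jk}-G'_{kl})B+AB(G''_{kl}-G''_{jl})=0.\]
Taking $A,B$ of rank one with $AB=0$ shows that the middle difference is scalar. Then the other two are scalar as well.

Thus $b_{jk}(A)=G_jA-AG_k+\gamma_{jk}A$, where the numbers $\gamma_{jk}$ satisfy $\gamma_{jl}=\gamma_{jk}+\gamma_{kl}$. These relations give $\gamma_{jk}=\gamma_j-\gamma_k$, and we absorb $\gamma_j$ into $G_j$. Uniqueness follows from (F2).
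\end{proof}

A linear map $b:\fk^{\rm a}\to\fg^{\rm a}$ that commutes with $\cE$ defines such operators by $b_{jk}(Y_{jk})=(bY)_{jk}$, in view of (F1).

Now let $X$ be a local solution of $\cD X=0$ of order at most $N$. Its linearization is the operator $\ell Y=\nabla_YX+[Y,X]^{\rm a}$ on functions $Y\in\fk^{\rm a}$. We write
\[\ell=a\nabla^N+\ell_1\nabla^{N-1}+\ell_2\nabla^{N-2}+\dots\]
For $N\ge1$ we have $a=\partial X/\partial q^{(N-1)}$.

Let $\cD Y=0$. Deforming $S$ along $Y$, and then the deformed solution along $X$, gives two commuting first order variations of a solution of (\ref{eqS}). By (\ref{struct}), $\nabla_XY=\ell Y$. Apply $\nabla_X$ to $\cD Y=0$ and use the second formula in (\ref{struct}). Since the $x$-derivatives of $Y$ at a point are arbitrary, we obtain the operator identity
\begin{equation}
[\nabla_t,\ell]+\ell\cM-\cM\ell=\cR_X:=[\nabla_X,\cM]-\ad_{[T,X]^{\rm d}}.
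\label{key}
\end{equation}
The operator $\cR_X$ has order at most one:
\begin{equation}
\cR_X=\rmi\big(2\cE\ad_{[q,X]^{\rm d}}+\cB(\nabla_Xq)\big)\nabla+\text{terms of order }0.
\label{RX}
\end{equation}
We denote by $\cB^{\epsilon\epsilon'}$ the part of $\cB$ from $E_{\epsilon'}$ to $E_\epsilon$, and similarly for other operators.

\begin{lem}\label{symbol}
If $N\ge1$, then $a=\ad_S^{-N}\ad_G$ on $\fk^{\rm a}$, where
\[G=c_1S+c_2(t)S^2+c_3(t)H(I-S^2)\]
and $c_1$ is constant. If $r=\min(m,n)$, we may and do take $c_3=0$.
\end{lem}

\begin{proof}
\emph{Step 1: the three highest coefficients.} The coefficients of $\nabla^{N+2}$ and $\nabla^{N+1}$ in (\ref{key}) give
\[[a,\cE]=0,\qquad [\ell_1,\cE]+[a,\cB]=2\cE\nabla a.\]
So $a$ has only diagonal parts $a^\epsilon$. For $\epsilon=\pm1$ we get
\[\nabla a^\epsilon=0,\qquad \ell_1^{\epsilon0}=\epsilon(a^\epsilon\cB^{\epsilon0}-\cB^{\epsilon0}a^0),\qquad \ell_1^{0\epsilon}=\epsilon(\cB^{0\epsilon}a^\epsilon-a^0\cB^{0\epsilon}).\]
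The coefficient of $\nabla^N$ on the left of (\ref{key}) is
\[\nabla_ta+\rmi\big([\ell_2,\cE]+[\ell_1,\cB]+[a,\cC]+Na\nabla\cB-\cB\nabla a-\cE\nabla^2a-2\cE\nabla\ell_1\big).\]
It vanishes if $N\ge2$. By (\ref{RX}), its part from $E_0$ to $E_0$ vanishes for $N=1$ too. Substituting $\ell_1^{\epsilon0}$ and $\ell_1^{0\epsilon}$ gives
\begin{align}
&\nabla_ta^0+\rmi\big[a^0,\ \cC^{00}-\cB^{01}\cB^{10}+\cB^{0,-1}\cB^{-1,0}\big]=0&&(N\ge1),\label{zero}\\
&\partial_ta^1+\rmi[a^1,w]=2\rmi\nabla\ell_1^{11},\qquad w:=\cC^{11}+\cB^{10}\cB^{01}&&(N\ge2).\label{one}
\end{align}
The operator $\cC^{00}$ is quadratic in $q$. So Lemma \ref{first} applies to (\ref{zero}), and $a$ depends on $x,t,S$ only.

\emph{Step 2: resonances.} Expand $X$ in a Taylor series in the $q^{(p)}$, with coefficients depending on $x,t,g$. Consider the quadratic terms of $\cD X=0$. Fix a permutation $(j,k,l)$ and substitute
\[q^{(p)}=y^pY_1+z^pY_2,\qquad Y_1\in\fk_{\epsilon_{jk}},\quad Y_2\in\fk_{\epsilon_{kl}}.\]
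Keep the block $(j,l)$ of the terms bilinear in $Y_1,Y_2$. Put $A=(Y_1)_{jk}$ and $B=(Y_2)_{kl}$. Since $\epsilon_{jk}\ne\epsilon_{kl}$, the block $(j,l)$ of $Y_2Y_1$ is zero, and that of $Y_1Y_2$ is $AB$.

The quadratic part of $X$ gives a polynomial $\pi(y,z)$. It contributes to $\cD X$ the product $\rmi\Omega\pi$ and terms of degree at most $\deg\pi+1$, where
\[\Omega=\epsilon_{jk}y^2+\epsilon_{kl}z^2-\epsilon_{jl}(y+z)^2\not\equiv0.\]
The constant and linear parts of $X$ contribute terms of degree at most $N$ in $y,z$. Hence $\deg\pi\le N-2$.

Among these last contributions, only $aq^{(N-1)}$ reaches degree $N$. The dependence of $a$ on $S$ plays no part in that degree. Indeed, $a^{\pm1}$ is parallel, while a derivative of $a^0$ has both argument and value in $E_0$, which does not occur in our block. By (\ref{blocks}) and $\cD q=0$, the terms of degree $N$ give
\[\Omega\pi_{N-2}+(\mu_1+\mu_2)(y+z)^{N-1}a_{jl}(AB)=\mu_1y^{N-1}a_{jk}(A)B+\mu_2z^{N-1}A\,a_{kl}(B).\]
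Here $\pi_{N-2}$ is the part of $\pi$ of degree $N-2$, and
\[\mu_1=-(\epsilon_{jl}+1)y-\epsilon_{jk}z,\qquad \mu_2=(\epsilon_{jl}-1)z+\epsilon_{kl}y.\]

Set $y=s_{jk}$ and $z=s_{kl}$. For the permutations $(\pm,0,\mp)$, $(\pm,\mp,0)$ and $(0,\pm,\mp)$, the pair $(y,z)$ is $\pm(1,1)$, $\pm(2,-1)$ and $\pm(-1,2)$ respectively. In each case $\Omega=0$, $\mu_1=-2y$ and $\mu_2=-2z$. Hence $b_{jk}=s_{jk}^Na_{jk}$ satisfies (\ref{leib}). By Lemma \ref{deriv}, $a=\ad_S^{-N}\ad_G$ with a traceless $G\in\fg^{\rm d}$.

\emph{Step 3: the form of $G$.} From $\nabla a^1=0$ and (F2) we get $\nabla G=0$. By (\ref{struct}), $G$ commutes with $[Y,Y']^{\rm d}$ for all $Y,Y'\in\fk^{\rm a}$. These matrices span the traceless part of $\fk^{\rm d}$. Indeed, if $C\in\fk^{\rm d}$ is trace-orthogonal to them, then $\tr([C,Y]Y')=0$ for all $Y,Y'$, so $C$ is scalar by (F2).

Thus $G$ commutes with $\fk^{\rm d}$. It is therefore scalar on $V_+$, on $V_-$ and on each eigenspace of $H$ in $V_0$. These scalars depend only on $t$, by (F3). Adding a scalar matrix, we obtain the stated form of $G$. Finally, $a^0=c_1\ad_S^{1-N}$, and (\ref{zero}) at $q=0$ gives $\dot c_1=0$.
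\end{proof}

\begin{lem}\label{high}
If $N\ge2$, then $c_3=0$ and $\dot c_2$ is constant. If $N\ge4$, then $\dot c_2=0$.
\end{lem}

\begin{proof}
For $Y\in E_1$, formulas (\ref{lin}) and (\ref{blocks}) give
\[(wY)_{+0}=q'_{+-}Y_{-0}-(q_{+0}q_{0+}+q_{+-}q_{-+})Y_{+0}+Y_{+0}(3q_{0-}q_{-0}-q_{0+}q_{+0}).\]
The terms of $[a^1,w]$ that contain $q'$ are $\nabla$ of an expression linear in $q$ with parallel coefficients. Move them to the right of (\ref{one}) and apply (F3). It follows that the part of $[a^1,w]$ quadratic in $q$ vanishes, and that
\begin{equation}
\partial_ta^1=2\rmi\,\partial_x\ell_1^{11}.
\label{tx}
\end{equation}

We have $(aY)_{+0}=Y_{+0}(c_1+c_2-c_3H)$ and $q_{0-}q_{-0}=Hq_{0+}q_{+0}H$. So the quadratic part of $([a^1,w]Y)_{+0}$ is
\[4c_3Y_{+0}[q_{0+}q_{+0},H].\]
If $r<\min(m,n)$, then $H$ is not scalar on $V_0$, and this forces $c_3=0$.

Next, $\partial_xX$ is a solution of order at most $N-1$, with leading coefficient $\partial_x\ell_1$. By (\ref{tx}), on $\fk_1$ this coefficient equals
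\[\frac{\dot c_2}{2\rmi}\ad_S^{-N}=\frac{\dot c_2}{2\rmi}\ad_S^{-(N-1)}\ad_S.\]
Thus the constant $c_1$ of $\partial_xX$ in Lemma \ref{symbol} is $\dot c_2/(2\rmi)$. So $\dot c_2$ is constant.

Let $N\ge4$. We restrict (\ref{key}) to the stationary solutions $S=e^{\theta H}S_0e^{-\theta H}$, where $S_0\in\cO$ and $\theta(x)$ is an arbitrary small imaginary function. For them $q=\theta_x\Theta$ with $\Theta=HS_0^2$, and $T=0$. In the frame $g=e^{\theta\Theta}$ we have $\nabla=D_x$ and $\nabla_t=\partial_t$. Moreover, $\cB=0$ and $\cM$ commutes with $\cE$. On $E_1$,
\[\cM=\rmi(D_x^2+\theta_{xx}\Theta-\theta_x^2),\]
where $\Theta$ acts by left multiplication. On the eigenspace $\Theta=\sigma$, $\sigma=\pm1$, this is $\rmi\cL_\sigma$ with
\[\cL_\sigma=(D_x-\sigma\theta_x)(D_x+\sigma\theta_x)=D_x^2+v,\qquad v=\sigma\theta_{xx}-\theta_x^2.\]

Choose $0\ne Y\in\fk_1$ supported on an eigenspace of $H$ in $V_0$, so that $\Theta Y=\sigma Y$. Then $aY=c_1S_0^{N+1}Y+c_2S_0^NY$. The matrices $S_0^{N+1}Y$ and $S_0^NY$ have the $\Theta$-eigenvalues $-\sigma'$ and $\sigma'$, where $\sigma'=(-1)^N\sigma$. The matrix element of $\ell$ from $Y$ to $S_0^NY$, in an eigenbasis, is a scalar operator $\hat\ell=c_2D_x^N+\dots$. By (\ref{key}),
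\[\partial_t\hat\ell=\rmi(\cL_{\sigma'}\hat\ell-\hat\ell\cL_\sigma)+\text{terms of order at most }1.\]

Put $P=\hat\ell$ for even $N$, and $P=(D_x-\sigma\theta_x)\hat\ell$ for odd $N$. Write $P=\sum_kp_kD_x^{M-k}$, where $M=N$ or $N+1$ respectively and $p_0=c_2$. Since $(D_x-\sigma\theta_x)\cL_{-\sigma}=\cL_\sigma(D_x-\sigma\theta_x)$ and $N\ge4$, in both cases
\[\partial_tP=\rmi[\cL_\sigma,P]+\text{terms of order at most }M-3.\]
The three highest coefficients give
\begin{align*}
\dot c_2&=2\rmi D_xp_1,\\
\partial_tp_1&=\rmi(2D_xp_2+D_x^2p_1-Mc_2D_xv),\\
\partial_tp_2&=\rmi\big(2D_xp_3+D_x^2p_2-\tbinom M2c_2D_x^2v-(M-1)p_1D_xv\big).
\end{align*}
By the first two equations, $p_1-\dot c_2x/(2\rmi)$ depends only on $t$, and $p_2-\frac M2c_2v$ only on $x$ and $t$. Modulo total derivatives, the third equation becomes $\frac M2\dot c_2v=\frac{M-1}2\dot c_2v$. But $v$ has variational derivative $2\theta_{xx}$, so it is not a total derivative. Hence $\dot c_2=0$.
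\end{proof}

\begin{lem}\label{low}
A local solution of order at most $1$ is a constant linear combination of $X_1^{(1)}$, $X_1^{(2)}$, $\hat X$ and some $C^{\rm a}$.
\end{lem}

\begin{proof}
By Lemma \ref{symbol} with $N=1$, we have $X=aq+Z$ with $Z=Z(x,t,S)$. The term $aq$ is a combination of $X_1^{(1)}$, $X_1^{(2)}$ and $\hat X$, with coefficients depending on $t$. Subtract from (\ref{key}) the same combination of the identities (\ref{key}) for these three solutions. The linearization $b$ of $Z$ has order zero, and the coefficients of $\nabla^2$ and $\nabla$ give
\begin{equation}
[b,\cE]=0,\qquad [b,\cB]-2\cE\nabla b=2\cE\ad_{[q,Z]^{\rm d}}+\cB(\partial_xZ+bq)+\rmi\,\partial_ta.
\label{lowid}
\end{equation}

Consider first the parts of (\ref{lowid}) between different spaces $E_\epsilon$. The terms free of $q$ give $\cB(\partial_xZ)=0$ on $\fk^{\rm a}$, so $\partial_xZ\in E_0$ by (\ref{blocks}). The terms linear in $q$ give
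\[b(\cB(q)Y)=\cB(bq)Y+\cB(q)bY,\qquad q,Y\in\fk^{\rm a}.\]
By (\ref{blocks}) this is (\ref{leib}) for all six permutations. Hence $b=\ad_\Phi$ for a traceless $\Phi(x,t,S)\in\fg^{\rm d}$.

The part of (\ref{lowid}) from $\fk_1$ to $E_1$ is now
\begin{equation}
2\rmi\ad_{\nabla\Phi+[q,Z]^{\rm d}}=\partial_ta\qquad\text{on }\fk_1.
\label{lowdiag}
\end{equation}
Its terms linear in $q$, together with (F2), give $\nabla_Y\Phi+[Y,Z]^{\rm d}=0$. The equation $b=\ad_\Phi$ says that $\nabla_YZ+[Y,Z]^{\rm a}+[Y,\Phi]=0$. Adding the two shows that $C=Z+\Phi$ satisfies $\nabla_YC+[Y,C]=0$. So $C$ is independent of $S$.

Put $F=2\rmi\,\partial_x\Phi$, and let $\eta=\dot c_2-\dot c_3H$ on $V_0$. The terms of (\ref{lowdiag}) free of $q$ say that
\[F_{\pm\pm}A-AF_{00}=\pm A\eta\qquad\text{for all }A\in\Hom(V_0,V_\pm).\]
So the $F_{\pm\pm}$ are scalars and $F_{00}=F_{++}-\eta=F_{--}+\eta$. Hence $\eta$ is scalar, which means that $\dot c_3=0$. As $F$ is traceless, $F=\dot c_2S$. Thus
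\[C':=\partial_xC=\partial_xZ+\frac{\dot c_2}{2\rmi}S,\qquad C'S^2=S^2C'=C'.\]

The matrix $C'$ is independent of $S$. Varying $S$ in the last equations gives $C'\fk_1=0$ and $\fk_{-1}C'=0$. Let $\sigma$ be an eigenvalue of $H$ on $V_0$. By (F1), the ranges of the elements of $\fk_1$ contain $(I+\sigma H)V_+$. Hence $C'H=-\sigma C'$, and in the same way $HC'=-\sigma C'$. So $C'\in\fk$. Its diagonal part is a multiple of $S\in\fp$, which forces $\dot c_2=0$. Now $C'\in E_0$, so $C'H\in\fg^{\rm d}$. The equation $C'H=-\sigma C'$ then gives $C'=0$.

Therefore $a$ is constant, and $Z=C(t)^{\rm a}$ is itself a solution. Since $\cD(C^{\rm a})=\dot C^{\rm a}$, the matrix $\dot C$ commutes with every $S\in\cO$. Varying $S$ shows that $\dot C$ commutes with $\fk^{\rm a}$. It is traceless, so $\dot C=0$ by (F2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $X$ have order at most $N$, where $N\ge2$. By Lemmas \ref{symbol} and \ref{high}, its leading coefficient corresponds to
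\[G=c_1S+(c+c't)S^2\]
with constant $c_1,c,c'$, and $c'=0$ if $N\ge4$. By (\ref{XN}), we can cancel this coefficient by subtracting a combination of $X_N^{(1)}$ and $X_N^{(2)}$, together with a multiple of $X_{\rm s}$ if $N=2$ or of $X_{\rm g}$ if $N=3$. The remainder is a solution of order at most $N-1$. Induction and Lemma \ref{low} complete the proof.
\end{proof}

\section{Conclusion}
\label{sec5}

We have described all local symmetries and conservation laws of the matrix equation (\ref{main}). Its most general local hierarchy is (\ref{hier}), with the recursion operator $\Lambda^2$ given by (\ref{Lambda}). The $S$-commuting terms left out in \cite{VY} produce no additional local flows. They are needed, however, for the higher flows to commute with the equation whenever $m+n\ge4$. The centralizer of $S$ also gives the additional density $\hat\rho$ when $r<\min(m,n)$.

Theorem \ref{thm} shows further that the sequence $X_{\rm s},\Lambda X_{\rm s},\Lambda^2X_{\rm s},\dots$ has exactly two local members. In particular, no local symmetry of order greater than two has a time-dependent leading coefficient.

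Our classification concerns local objects of equation (\ref{main}) itself. We have not classified its nonlocal symmetries, or the symmetries of the higher members of the hierarchy.

\begin{thebibliography}{99}
\bibitem{CH} M. Caso-Huerta, Bi-Hamiltonian structure and conserved quantities of the Yajima--Oikawa--Newell system, arXiv:2611.14404.
\bibitem{DS} V. Drinfeld, V. Sokolov, Lie algebras and equations of Korteweg--de Vries type, J. Soviet Math. 30 (1985) 1975--2036.
\bibitem{FT} L. Faddeev, L. Takhtajan, \emph{Hamiltonian Methods in the Theory of Solitons}, Springer, 1987.
\bibitem{GGMV} V. Gerdjikov, G. Grahovski, A. Mikhailov, T. Valchev, Polynomial bundles and generalised Fourier transforms for integrable equations on A.III-type symmetric spaces, SIGMA 7 (2011) 096.
\bibitem{GMV} V. Gerdjikov, A. Mikhailov, T. Valchev, Reductions of integrable equations on A.III-type symmetric spaces, J. Phys. A 43 (2010) 434015.
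\bibitem{GS} I. Golubchik, V. Sokolov, Multicomponent generalization of the hierarchy of the Landau--Lifshitz equation, Theor. Math. Phys. 124 (2000) 909--917.
\bibitem{Gu} G. Guthrie, Recursion operators and non-local symmetries, Proc. R. Soc. Lond. A 446 (1994) 107--114.
\bibitem{MSY} A. Mikhailov, A. Shabat, R. Yamilov, The symmetry approach to the classification of non-linear equations. Complete lists of integrable systems, Russian Math. Surveys 42:4 (1987) 1--63.
\bibitem{Ol} P. Olver, \emph{Applications of Lie Groups to Differential Equations}, 2nd ed., Springer, 1993.
\bibitem{SW} J. Sanders, J. P. Wang, On the integrability of homogeneous scalar evolution equations, J. Differential Equations 147 (1998) 410--434.
\bibitem{SY} A. Shabat, R. Yamilov, Exponential systems of type I and the Cartan matrices, preprint, Ufa, 1981.
\bibitem{TU} C.-L. Terng, K. Uhlenbeck, Schr\"odinger flows on Grassmannians, arXiv:math/9901086.
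\bibitem{V20} T. Valchev, Multicomponent nonlinear evolution equations of the Heisenberg ferromagnet type. Local versus nonlocal reductions, arXiv:2011.13437.
\bibitem{V23} T. Valchev, A generic nonlinear evolution equation of magnetic type I. Reductions, arXiv:2302.05551.
\bibitem{V26} T. Valchev, On a S-integrable nonlinear evolution equation with an additional algebraic constraint, arXiv:2611.11915.
\bibitem{VY} T. Valchev, A. Yanovski, New reductions of a matrix generalized Heisenberg ferromagnet equation, Pliska Stud. Math. 29 (2018) 179--188; arXiv:1802.03591.
\bibitem{YV} A. Yanovski, T. Valchev, Pseudo-Hermitian reduction of a generalized Heisenberg ferromagnet equation. I, J. Nonlinear Math. Phys. 25 (2018) 324--350.
\bibitem{ZS} V. Zakharov, E. Schulman, Degenerative dispersion laws, motion invariants and kinetic equations, Physica D 1 (1980) 192--202.
\end{thebibliography}

\end{document}
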